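\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\blockdiff}{\widetilde{\mathrm{Diff}}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
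\newcommand{\MT}{\mathrm{MT}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\hofib}{\mathrm{hofib}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\inter}[1]{\mathrm{int}(#1)}

\title[A short proof of the Ebert--Reinhold theorem]{A short proof of the Ebert--Reinhold theorem on diffeomorphisms of odd-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ebert and Reinhold determined the rational cohomology of the classifying space of the diffeomorphism group of $U_{g,1}^n=\#^g(S^n\times S^{n+1})\setminus\inter{D^{2n+1}}$ up to degree $\min(\frac{g-4}{2},n-3)$. We give a short proof of their theorem, which works up to degree $\min(g-3,n-3)$.

The idea is to kill the Borel classes on the classifying space for block diffeomorphisms before computing anything. The cohomology of the resulting space comes from an elementary calculation with invariants, and a dimension count shows that it agrees with that of the classifying space for diffeomorphisms.
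\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Context: tautological classes in even and odd dimensions}

Write $\Diff_\partial(W)$ for the group of diffeomorphisms of a compact manifold $W$ that fix a neighbourhood of the boundary pointwise. If $W$ is a punctured connected sum of many copies of $S^n\times S^n$, $n\neq 2$, then $H^*(B\Diff_\partial(W);\bQ)$ is in low degrees the cohomology of the infinite loop space of a Madsen--Tillmann spectrum, by work of Madsen--Weiss \cite{MW} and Galatius--Randal-Williams \cite{GRW14,GRW18}. In odd dimensions, a vanishing theorem of Ebert \cite{Ebert13} rules out the same answer. Ebert and Reinhold \cite{ER} measured the discrepancy for the manifolds
\[
U_{g,1}^n:=\#^g(S^n\times S^{n+1})\setminus\inter{D^{2n+1}}.
\]

Let $\MT\theta^n_{2n+1}$ be the Madsen--Tillmann spectrum of the $n$-connected cover of $BO(2n+1)$, and let
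\[
\psi:B\Diff_\partial(U_{g,1}^n)\to\Omega_0^\infty\MT\theta_{2n+1}^n
\]
be the Pontrjagin--Thom map. The rational cohomology of the target is an exterior algebra on classes $\mu_c$ of degree $|c|-2n-1>0$. Here $c$ runs through the monomials in the Hirzebruch classes $L_m\in H^{4m}(BO;\bQ)$ with $n<4m\leq 4n$. The class $\psi^*\mu_c$ is the tautological class $\kappa_c$: close up the fibres of the universal bundle by a disc, evaluate $c$ on the vertical tangent bundle, and integrate along the fibres.

\subsection{Main result}

\begin{MainThm}\label{thm:main}
In degrees $*\leq\min(g,n)-3$, the homomorphism
\[
\psi^*:H^*(\Omega_0^\infty\MT\theta_{2n+1}^n;\bQ)\to H^*(B\Diff_\partial(U_{g,1}^n);\bQ)
\]
is onto, and its kernel is the ideal generated by all $\mu_{L_m}$ together with all classes of degree $1$.
\end{MainThm}

\begin{rem}\mbox{}
\begin{enumerate}
\item The main theorem of \cite{ER} is this statement for $*\leq\min(\frac{g-4}{2},n-3)$. It is contained in Theorem \ref{thm:main}, since $\frac{g-4}{2}\leq g-3$ whenever $\frac{g-4}{2}\geq 0$.
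\item The better bound in $g$ comes from Li and Sun's range \cite{LiSun} for Borel's theorems on arithmetic groups. That this improves the range for block diffeomorphisms is remarked in \cite{ER}. It now does so for diffeomorphisms as well, because our argument never lets $g$ tend to infinity. With Borel's original theorems, the argument works for $g\gg n$, and Perlmutter's stability theorem \cite{Perlmutter} then gives back the range of \cite{ER}.
\end{enumerate}
\end{rem}

\subsection{Relation to Ebert--Reinhold's work}

Like \cite{ER}, we pass through block diffeomorphisms. Besides classical topology and invariant theory, we quote six general results: Berglund--Madsen's form of rational surgery theory, Borel's theorems (with Li--Sun's range), the Dwyer--Weiss--Williams index theorem, Morlet's lemma of disjunction, Krannich's range for the Farrell--Hsiang theorem, and Ebert's vanishing theorem. A version of each is an input to \cite{ER}, and none is specific to $U_{g,1}^n$. No result of \cite{ER} is assumed. The proof is simpler in three places.

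\begin{enumerate}
\item To get from block diffeomorphisms to diffeomorphisms, \cite{ER} uses homological stability, group completion, a Moore--Postnikov argument to control the plus construction of a fibration, and the main theorem of \cite{EbertDisc}. We replace all of this by Lemma \ref{lem:comparison}, which needs only an upper bound on the Betti numbers of the fibre.
\item The invariant theory in \cite{ER} goes through Schur functors, Cauchy formulas and Littlewood--Richardson coefficients. We use the first fundamental theorem and check linear independence by looking at one term of a sum (Proposition \ref{prop:invariants}).
\item For block diffeomorphisms, we only have to show that two restriction maps are injective. So extension problems for representations can be ignored, and the Bass--Milnor--Serre theorem is not required. We also do without rationalized automorphism monoids and the family signature theorem for block bundles.
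\end{enumerate}

Several ideas are taken from earlier work. The vanishing of the Borel classes (Proposition \ref{prop:borelvanish}), the way the differential is found in Lemma \ref{lem:differential}, and the Koszul complex of Corollary \ref{cor:koszul} are due to Ebert and Reinhold. The facts proved in \S\ref{subsec:haut} are also in \cite{ER}, and partly in \cite{Grey}. Combining Borel's vanishing theorem with contractions of tensors is the method of \cite{BM}. Stoll \cite{Stoll} applied it to the homotopy automorphisms of $U_{g,1}^n$, and Berglund--Stoll \cite{BS} built equivariant algebraic models for block diffeomorphisms; we need neither result. The nullhomotopy used in \S\ref{sec:endgame} is the one that underlies smooth torsion classes, see \cite[\S 2]{EbertDisc} and \cite[\S 8]{KRW}. Finally, Lemma \ref{lem:comparison} is a variation on Zeeman's comparison theorem \cite{Zeeman}. Randal-Williams \cite{RW} and Krannich \cite{Krannich} used fibrations of the same kind in the opposite direction, to compute the fibre.

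\subsection{Method of proof and plan of the paper}\label{subsec:method}

Put
\[
r:=\min(g,n)-3.
\]
There is nothing to prove if $r\leq 0$, so we assume $g,n\geq 4$ from now on. Let
\[
I:=\{m\in\bZ\mid n<4m<2n\},\qquad J:=\{m\in\bZ\mid n+1<4m<2n\},
\]
and let $R$ be the exterior algebra on generators
\[
k_{l,m}\qquad(l\in I,\ m\in J,\ l\leq m)
\]
of degree $4(l+m)-2n-1$. These degrees are odd and at least $3$. What we shall prove is the following.

\begin{thm}\label{thm:reformulated}
The algebra map $R\to H^*(B\Diff_\partial(U_{g,1}^n);\bQ)$ given by $k_{l,m}\mapsto\kappa_{L_lL_m}$ is an isomorphism in degrees $\leq r$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:reformulated}]
Each factor $L_m$ of a monomial $c$ has degree at least $n+1$. So $|\mu_c|\geq n$ if $c$ has three or more factors, or two factors of which one has degree $\geq 2n$. A generator of degree $\leq r$ is therefore a class $\mu_{L_m}$, or the class $\mu_{L_m^2}$ of degree $1$ (with $4m=n+1$), or a class $\mu_{L_lL_m}$ corresponding to a generator $k_{l,m}$. Thus $R$ is, in degrees $\leq r$, a complement to the ideal in Theorem \ref{thm:main}. It remains to see that $\psi^*$ kills this ideal. The classes $\kappa_{L_m}$ vanish for every oriented smooth bundle with closed odd-dimensional fibres \cite{Ebert13}, and $H^1(B\Diff_\partial(U_{g,1}^n);\bQ)\cong R^1=0$.
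\end{proof}

Abbreviate $U:=U_{g,1}^n$, and let
\[
\cB:=B\Diff_\partial(U)\to\tB:=B\blockdiff_\partial(U)
\]
be the comparison map to the classifying space for block diffeomorphisms. The action on $H_n(U;\bZ)\cong\bZ^g$ and the Borel classes of $\GL_g(\bZ)$ give a map
\[
\tB\to\cK:=\prod_{k\geq 1}K(\bQ,4k+1).
\]
The proof is organized around its homotopy fibre $\cP$. After recalling the characteristic classes in \S\ref{sec:classes}, we describe a spectral sequence in \S\ref{sec:homotopy}, compute its invariants in \S\ref{sec:invariants}, and conclude in \S\ref{sec:block} that $H^*(\cP;\bQ)\cong R$ in degrees $\leq r$.

The Borel classes vanish on $\cB$, so there is a lift $\cB\to\cP$. On the fibres over $\tB$, it induces a map
\[
\blockdiff_\partial(U)/\Diff_\partial(U)\to\Omega\cK.
\]
In degrees $\leq r$, the Betti numbers of the source are at most those of the target, and all cohomology of $\cP$ comes from $\tB$. We show in \S\ref{sec:endgame} that these two facts alone force $\cB\to\cP$ to be a rational cohomology isomorphism in those degrees.

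Along the way, we recover the cohomology ring for block diffeomorphisms, which was also computed in \cite{ER}.

\begin{MainThm}\label{thm:block}
In degrees $\leq r$, the tautological classes and the Borel classes induce an isomorphism $R\otimes H^*(\cK;\bQ)\cong H^*(\tB;\bQ)$.
\end{MainThm}

\subsubsection*{Notations}
From here on, (co)homology has rational coefficients unless others are shown, and $\pi_k^\bQ:=\pi_k\otimes\bQ$. Spectral sequences are cohomological Leray--Serre spectral sequences. The dual of a vector space $N$ is $N^\vee$, and $\sslash$ denotes a homotopy quotient. The indices $i,j$ run from $1$ to $g$. We fix a basepoint $*\in\partial U$.

\section{Block bundles and their characteristic classes}\label{sec:classes}

\subsection{Automorphism spaces}

Let $\hAut_\partial(U)$ be the monoid of homotopy automorphisms of $U$ relative to the boundary. Let $G\subset\hAut_\partial(U)$ be the union of the components that contain a diffeomorphism, and put $\Gamma:=\pi_0(G)$. The monoid $G$ acts on the component $M\subset\map_*(U;BO)$ of the constant map. Set
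\[
X:=M\sslash G,\qquad\cE:=(M\times U)\sslash G,
\]
the latter being the two-sided bar construction. The projection $\pi:\cE\to X$ has fibre $U$ and contains the trivial subfibration $\partial\cE=X\times\partial U$. The evaluation $\ev:M\times U\to BO$ extends to a map $\epsilon:\cE\to BO$, which is constant on $X\times *$.

The spaces $\tB$, $X$ and $BG$ all map to $B\Gamma$. We denote the associated $\Gamma$-coverings by $\cT$, $X'$ and $Y$, respectively. Thus $\cT$ is the classifying space for block diffeomorphisms homotopic to the identity, $Y$ is simply connected, and $\Gamma$ acts by deck transformations on the fibration
\begin{equation}\label{eq:fibration}
X'\to Y,
\end{equation}
whose fibre is $M$.

\begin{thm}[Berglund--Madsen]\label{thm:BM}
There is a map $D:\tB\to X$ over $BG$ with the following properties.
\begin{enumerate}
\item Under $\cB\to\tB\to X$, the pair $(\cE,\partial\cE)$ pulls back to the universal smooth $U$-bundle, up to fibre homotopy equivalence, and $\epsilon$ to the classifying map of its stable vertical tangent bundle.
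\item The induced map $\cT\to X'$ is a rational homology isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}[References]
$D$ is the derivative map of \cite[\S 4.3]{BM}, which extends the derivative of diffeomorphisms. Its target is the classifying space for stable bundle automorphisms of $TU$ that cover an element of $G$ and are the identity over $*$. As $U$ is stably parallelizable, this space is $X$, by \cite[Proposition 4.13]{BM}. Part (2) is \cite[Theorem 1.1]{BM}, which holds for all simply connected compact manifolds of dimension at least $5$ whose boundary is a sphere.
\end{proof}

\subsection{Tautological classes}

In degrees below $2n$, restriction identifies $H^*(\partial\cE)$ with $H^*(X\times *)$, onto which $H^*(\cE)$ surjects. For $m\in I$, the class $\epsilon^*L_m$ has degree below $2n$ and vanishes on $X\times *$. It therefore has a unique lift $\bar L_m\in H^{4m}(\cE,\partial\cE)$. Using integration along the fibres, define an algebra map
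\begin{equation}\label{eq:kappa}
\kappa:R\to H^*(X),\qquad k_{l,m}\mapsto\pi_!(\bar L_l\bar L_m).
\end{equation}
We also write $\kappa$ for its pullback to any space over $X$. On $\cB$, the class $L_m$ of the closed-up bundle vanishes on the added discs, so it too comes from a relative class. By uniqueness and Theorem \ref{thm:BM} (1), this relative class is the pullback of $\bar L_m$. Hence $\kappa:R\to H^*(\cB)$ is the map of Theorem \ref{thm:reformulated}.

\subsection{Borel classes}

\begin{thm}[Borel, Li--Sun]\label{thm:borel}\mbox{}
\begin{enumerate}
\item $H^*(B\GL_\infty(\bZ))$ is the exterior algebra on primitive classes $z_k$ of degree $4k+1$, $k\geq 1$. The inverse transpose automorphism sends $z_k$ to $-z_k$.
\item The map $B\GL_g(\bZ)\to\cK$ given by the $z_k$ is a cohomology isomorphism in degrees $\leq g-2$.
\end{enumerate}
\end{thm}

\begin{proof}[References]
See \cite{Borel1}, and \cite{LiSun} for the range, which is restated in this form in \cite[Theorem 3.1]{HK}. As for the sign, Borel's classes are represented by invariant forms of odd degree on $\SL_h(\bR)/SO(h)$, $h\gg0$. The inverse transpose induces the geodesic symmetry at the basepoint, and this multiplies invariant $p$-forms by $(-1)^p$.
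\end{proof}

\begin{prop}\label{prop:borelvanish}
The composition $\cB\to\tB\to\cK$ is nullhomotopic.
\end{prop}

\begin{proof}
For a smooth bundle with compact fibre $W$, the Dwyer--Weiss--Williams theorem \cite[Corollary 8.12]{DWW} says that the map $\sum_p(-1)^p[H_p(W;\bZ)]$ from the base to $\Omega^\infty K(\bZ)$ factors through $QS^0$ up to homotopy. The components of $QS^0$ are rationally acyclic and $z_k$ is primitive, so $\sum_p(-1)^pz_k(H_p(W;\bZ))=0$. For $W=U$, the local system $H_0$ is trivial, $H_{n+1}$ is dual to $H_n$, and all others vanish. By Theorem \ref{thm:borel} (1), the relation becomes $2z_k(H_n(U;\bZ))=0$.
\end{proof}

\section{Homotopy calculations}\label{sec:homotopy}

The aim of this section is to find the $E_2$-page of \eqref{eq:fibration} in low degrees, together with its differential and its $\Gamma$-action.

\subsection{Homotopy automorphisms}\label{subsec:haut}

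We have $U\simeq\bigvee^gS^n\vee\bigvee^gS^{n+1}$. Let $\alpha_i\in H^n(U)$ and $\beta_i\in H^{n+1}(U)$ be dual to the spheres. We regard them also as classes relative to $\partial U$. With suitable orientations,
\[
\alpha_i\beta_j=\beta_j\alpha_i=\delta_{ij}\nu,
\]
where $\nu\in H^{2n+1}(U,\partial U)$ is the orientation class. In the spectral sequence of the universal $U$-fibration over $Y$, absolute or relative to the boundary, we have
\begin{equation}\label{eq:x}
d_2\alpha_i=0,\qquad d_2\beta_i=\sum_jx_{ij}\alpha_j,
\end{equation}
and this defines classes $x_{ij}\in H^2(Y)$. In the relative spectral sequence,
\[
0=d_2(\beta_i\beta_j)=(x_{ij}+(-1)^{n+1}x_{ji})\nu.
\]
Hence $x_{ij}=(-1)^nx_{ji}$. Let $Q\subset\bQ^{g\times g}$ be the space of matrices with this symmetry, so that the $x_{ij}$ define a map
\[
x:Y\to K(Q,2).
\]

\begin{prop}\label{prop:haut}\mbox{}
\begin{enumerate}
\item The map $x^*$ on cohomology is bijective in degrees $\leq n-3$ and injective in degree $n-2$.
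\item The action on $H_n(U;\bZ)$ is a surjection $\Gamma\to\GL_g(\bZ)$ with finite kernel.
\end{enumerate}
\end{prop}

\begin{proof}
By Hilton's theorem \cite{Hilton}, $\pi^\bQ_*(U)$ is spanned by the iterated Whitehead products of the spheres. So it is concentrated in degrees $n$, $n+1$, $2n-1$, $2n$, $2n+1$ and in degrees $\geq 3n-2$. Since $2n+1<3n-2$, the space $\pi_{2n+1}^\bQ(U)$ is spanned by the products $[y_i,y_j]=(-1)^{n+1}[y_j,y_i]$ of the $(n+1)$-spheres. This symmetry is opposite to that of $Q$, so
\begin{equation}\label{eq:dimbound}
\dim\pi_{2n+1}^\bQ(U)\leq g^2-\dim Q.
\end{equation}
Restriction to the boundary is a fibration $\map_*(U;U)\to\Omega^{2n}U$, with total space equivalent to $(\Omega^nU)^g\times(\Omega^{n+1}U)^g$. For $k\geq 1$, it gives exact sequences of finitely generated abelian groups
\begin{equation}\label{eq:les}
\pi_{2n+k+1}(U)\to\pi_k(G)\to\pi_{n+k}(U)^g\oplus\pi_{n+k+1}(U)^g\xrightarrow{\rho_k}\pi_{2n+k}(U).
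\end{equation}

Take $k=1$. As $\pi_{n+2}^\bQ(U)=0$, the Hurewicz map identifies the rationalized third term with $\bQ^{g\times g}$. Explicitly, a loop $h:S^1\times U\to U$ goes, up to sign, to the matrix of
\[
H_n(U)\to H_{n+1}(U),\qquad e\mapsto h_*([S^1]\times e).
\]
If $h$ comes from $\pi_1(G)=\pi_2(Y)$, this is the Wang differential of the fibration over $S^2$ with clutching function $h$. Thus $\pi_1^\bQ(G)\to\bQ^{g\times g}$ is $\pm x_*$, and its image lies in $Q$. By exactness and \eqref{eq:dimbound}, the image has dimension at least $\dim Q$. We conclude that the image is $Q$ and that $\rho_1$ is rationally surjective.

(1) We have just seen that $x$ is onto on $\pi_2^\bQ$, hence on all rational homotopy groups. The first term of \eqref{eq:les} is finite for $1\leq k\leq n-4$, and so is the third for $2\leq k\leq n-4$. Therefore $x$ is bijective on $\pi_k^\bQ$ for $k\leq n-3$. So $x$ is rationally $(n-2)$-connected, which gives the claim.

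(2) As $\rho_1$ has finite cokernel, $\Gamma\to\pi_0(\hAut_*(U))$ has finite kernel. An element of $\Gamma$ that acts trivially on $H_n(U;\bZ)$ also acts trivially on the dual $H_{n+1}(U;\bZ)$. Only finitely many pointed homotopy classes of self-maps of $U$ do so, because the Hurewicz maps in degrees $n$ and $n+1$ have finite kernels. Hence $\Gamma\to\GL_g(\bZ)$ has finite kernel.

For surjectivity, note that $U\cup D^{2n+1}$ is the boundary of $V:=\natural^g(S^n\times D^{n+2})$, and that $H_n(U;\bZ)=H_n(V;\bZ)$. Any basis of this group is represented by disjoint embedded spheres in $V$, whose normal bundles are stably trivial and hence trivial. Thickening and joining them gives an orientation-preserving embedding $V\to\inter{V}$ that carries the standard basis to the given one. By the $h$-cobordism theorem, it is isotopic to a diffeomorphism of $V$. Restrict this to $\partial V$ and isotope it to be the identity near $D^{2n+1}$.
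\end{proof}

\subsection{The mapping space and the differential}

The K\"unneth decomposition
\begin{equation}\label{eq:ev}
\ev^*L_m=\sum_ia_{m,i}\alpha_i+\sum_ib_{m,i}\beta_i\in H^*(M)\otimes H^*(U)
\end{equation}
defines classes $a_{m,i}\in H^{4m-n}(M)$ and $b_{m,i}\in H^{4m-n-1}(M)$. Those of degree $0$ vanish, since $M$ is the component of the constant map. In particular, $b_{m,i}=0$ for $m\in I\setminus J$.

Under $M\simeq(\Omega_0^nBO)^g\times(\Omega_0^{n+1}BO)^g$, these classes are the iterated cohomology suspensions of $L_m$. The $L_m$ define a rational equivalence $BSO\to\prod_mK(\bQ,4m)$. So $H^*(M)$ is the free graded-commutative algebra on the $a_{m,i}$ and $b_{m,i}$ of positive degree.

\begin{lem}\label{lem:differential}
In the spectral sequence of \eqref{eq:fibration},
\[
d_2b_{m,i}=0,\qquad d_2a_{m,i}=\sum_jx_{ij}b_{m,j}.
\]
\end{lem}

\begin{proof}
The pullback of $\cE$ to $Y$ is the fibre product of $X'$ and the universal $U$-fibration. In its spectral sequence, the class \eqref{eq:ev} on the fibre $M\times U$ is a permanent cycle, being the restriction of $\epsilon^*L_m$. By the Leibniz rule and \eqref{eq:x},
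\[
0=\sum_i(d_2a_{m,i})\alpha_i+\sum_i(d_2b_{m,i})\beta_i+(-1)^{n+1}\sum_{i,j}x_{ji}b_{m,j}\alpha_i.
\]
Now compare coefficients and use $x_{ji}=(-1)^nx_{ij}$.
\end{proof}

Let $C$ be the graded-commutative algebra with generators
\[
x_{ij},\qquad a_{m,i}\ \ (m\in I),\qquad b_{m,i}\ \ (m\in J),
\]
subject only to $x_{ij}=(-1)^nx_{ji}$. Give it the differential $d$ with $dx_{ij}=0$ and the formulas of Lemma \ref{lem:differential}. It is bigraded, and maps to the $E_2$-page $H^*(Y)\otimes H^*(M)$ of \eqref{eq:fibration}. The generators of $H^*(M)$ that we left out have degree at least $n-1$. By Proposition \ref{prop:haut} (1), the map $C\to E_2$ is thus bijective in total degrees $\leq n-3$ and injective in total degree $n-2$. Hence
\begin{equation}\label{eq:E3}
H(C,d)\cong E_3\quad\text{in total degrees }\leq n-3.
\end{equation}

It remains to record the action of $\Gamma$. Let $N:=H_n(U)$, with basis $e_i$ dual to the $\alpha_i$, and write $e^i$ for the dual basis of $N^\vee$. As $\Gamma$ fixes $\nu$, the $\alpha_i$ transform like the $e^i$ and the $\beta_i$ like the $e_i$. The class \eqref{eq:ev} is invariant, and $x_{ij}\nu=(d_2\beta_i)\beta_j$. It follows that the linear maps
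\begin{equation}\label{eq:action}
e_i\mapsto a_{m,i},\qquad e^i\mapsto b_{m,i},\qquad e_i\otimes e_j\mapsto x_{ij}
\end{equation}
from $N$, $N^\vee$ and $N\otimes N$ are equivariant. They define an action of $\Gamma$ on $C$, through $\GL_g(\bZ)$, for which \eqref{eq:E3} is equivariant.

\section{An invariant-theoretic calculation}\label{sec:invariants}

\subsection{Generalities}

Put $T^{s,t}:=N^{\otimes s}\otimes(N^\vee)^{\otimes t}$. We call a $\Gamma$-module \emph{tensorial} if it is isomorphic to a subquotient of a finite sum of modules $T^{s,t}$ with $s+t<g$.

\begin{thm}\label{thm:FFT}\mbox{}
\begin{enumerate}
\item Tensorial modules are semisimple, and the simple ones are restrictions of irreducible algebraic representations of $\GL_g(\bQ)$.
\item Let $s+t<g$. The invariants of $T^{s,t}$ under $\SL_g(\bZ)$ and under $\Gamma$ agree. They vanish if $s\neq t$, and for $s=t$ they are spanned by the complete contractions
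\[
\sum_{i_1,\ldots,i_s}e_{i_1}\otimes\cdots\otimes e_{i_s}\otimes e^{i_{\sigma(1)}}\otimes\cdots\otimes e^{i_{\sigma(s)}},\qquad\sigma\in\Sigma_s.
\]
\end{enumerate}
\end{thm}

\begin{proof}[References]
$T^{s,t}$ is a direct sum of algebraic representations of $\GL_g(\bQ)$ that are irreducible under $\SL_g(\bQ)$. Its $\SL_g(\bQ)$-invariants are as stated by the first fundamental theorem of invariant theory; determinants do not occur since $s,t<g$. See \cite{Procesi} for both facts. Now use Proposition \ref{prop:haut} (2) and the Zariski density of $\SL_g(\bZ)$ in $\SL_g(\bQ)$.
\end{proof}

The generators $a_{m,i}$ and $b_{m,i}$ have positive degree, and the $x_{ij}$ have degree $2$. Multiplying the maps \eqref{eq:action} together therefore exhibits the degree $q$ part of $C$ as a quotient of a finite sum of modules $T^{s,t}$ with $s+t\leq q$. In particular, $C$ is tensorial in degrees $<g$.

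\subsection{The invariants of \texorpdfstring{$C$}{C}}

For $l,m\in I$, consider the invariants
\[
u_{l,m}:=\sum_ia_{l,i}b_{m,i},\qquad v_{l,m}:=du_{l,m}=\sum_{i,j}x_{ij}b_{l,j}b_{m,i},
\]
of odd and even degree, respectively. Note that $u_{l,m}=0$ unless $m\in J$, and that $v_{l,m}=0$ unless $l,m\in J$. Swapping the indices of $x_{ij}$ gives the sign $(-1)^n$, and swapping two $b$'s gives the sign $(-1)^{n+1}$. Hence
\[
v_{m,l}=-v_{l,m}.
\]

\begin{prop}\label{prop:invariants}
In degrees $<g$, the algebra $C^\Gamma$ is free graded-commutative on the $u_{l,m}$ with $l\in I$, $m\in J$ and the $v_{l,m}$ with $l,m\in J$, $l<m$.
\end{prop}

\begin{proof}
By semisimplicity, an invariant of degree $<g$ lifts to an invariant of a sum of modules $T^{s,t}$. So it is a linear combination of images of complete contractions. A contraction pairs each index of an $a$ or an $x$ with the index of a $b$, so its image is, up to sign, a product of $u$'s and $v$'s. Thus the listed elements generate.

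For linear independence, let $w$ be a monomial of degree $<g$ in the listed elements, in which no $u_{l,m}$ is repeated. Multiply out the sums. There is one summation index for each factor $b$, so there are fewer than $g$ of them, and we may pick a term in which they take pairwise different values. Up to sign, this term is a product of distinct free generators of $C$, so it is a nonzero monomial $\omega$.

We can read off $w$ from $\omega$, by grouping each $a$ and each $x$ with the $b$'s that share a summation index with it. So $\omega$ occurs in the expansion of no other monomial in the listed elements. In the expansion of $w$, its occurrences differ only by permuting equal factors $v_{l,m}$ (here we use $l\neq m$). These factors have even degree, so all occurrences have the same sign and do not cancel. Hence the monomials $w$ are linearly independent.
\end{proof}

\begin{cor}\label{cor:koszul}
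The assignment $k_{l,m}\mapsto u_{l,m}+u_{m,l}$ induces an isomorphism $R\cong H(C,d)^\Gamma$ in degrees $\leq g-2$.
\end{cor}

\begin{proof}
A new basis for the span of the $u$'s consists of the cycles $u_{l,m}+u_{m,l}$ with $l\in I$, $m\in J$, $l\leq m$, together with the $u_{l,m}$ with $l,m\in J$, $l<m$. So in degrees $<g$, the complex $C^\Gamma$ is the tensor product of $(R,0)$ and the Koszul complexes $\Lambda(u_{l,m})\otimes\bQ[du_{l,m}]$ for $l<m$ in $J$. Each of the latter has cohomology $\bQ$. Finally, $H(C^\Gamma,d)=H(C,d)^\Gamma$ in degrees $\leq g-2$ by semisimplicity.
\end{proof}

\section{The block diffeomorphism space with its Borel classes killed}\label{sec:block}

\subsection{Using the invariants}

\begin{prop}\label{prop:torelli}
Let $q\leq r$. The $\Gamma$-module $H^q(\cT)$ has a finite filtration with tensorial quotients, and $\kappa:R^q\to H^q(\cT)^\Gamma$ is an isomorphism.
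\end{prop}

\begin{proof}
By Theorem \ref{thm:BM} (2), we may replace $\cT$ by $X'$. The spectral sequence of \eqref{eq:fibration} filters $H^q(X')$ with quotients $E_\infty^{p,q-p}$. These are subquotients of the modules $E_3^{p,q-p}$, which are tensorial by \eqref{eq:E3}. This is the first claim.

By \eqref{eq:E3} and Corollary \ref{cor:koszul}, the invariants of $E_3$ in total degree $q$ are represented by polynomials in the $u$'s, so they lie in the column $p=0$. By semisimplicity, $E_\infty^{p,q-p}$ has no nonzero invariants for $p>0$. Hence restriction to the fibre
\[
H^q(X')^\Gamma\to(E_3^{0,q})^\Gamma\subset H^q(M)
\]
is injective. The restriction of $\kappa(k_{l,m})$ to $M$ is the coefficient of $\nu$ in the product of two classes \eqref{eq:ev}, computed relative to $M\times\partial U$. As $n(n+1)$ is even, no signs arise, and this coefficient is
\[
\sum_i(a_{l,i}b_{m,i}+b_{l,i}a_{m,i})=u_{l,m}+u_{m,l}.
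\]
So the composition $R^q\to H^q(X')^\Gamma\to(E_3^{0,q})^\Gamma$ is the isomorphism of Corollary \ref{cor:koszul}. The second map is injective, so both maps are bijective.
\end{proof}

\subsection{Using the vanishing theorem}

\begin{thm}[Borel, Li--Sun]\label{thm:vanishing}
If $W$ is a nontrivial simple tensorial module, then $H^p(\Gamma;W)=0$ for $p\leq g-2$.
\end{thm}

\begin{proof}[References]
By Proposition \ref{prop:haut} (2) and a transfer argument, $H^p(\Gamma;W)$ embeds into $H^p(\SL_g(\bZ);W)$. By Theorem \ref{thm:FFT}, $W$ is a nontrivial irreducible algebraic representation of $\SL_g$. For such coefficients, vanishing in a range is due to Borel \cite{Borel2}, and the range $p\leq g-2$ to Li and Sun \cite{LiSun}; see also \cite[Theorem 3.1]{HK}.
\end{proof}

The map $\tB\to\cK$ factors through $B\Gamma$. Let $\cA:=\hofib(B\Gamma\to\cK)$. This is a connected space with fundamental group $\Gamma$, and $\cP=\hofib(\tB\to\cK)$ sits in a fibre sequence
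\begin{equation}\label{eq:P}
\cT\to\cP\to\cA,
\end{equation}
pulled back from $\cT\to\tB\to B\Gamma$. The advantage of $\cA$ over $B\Gamma$ is that the trivial module is no longer an exception to vanishing.

\begin{lem}\label{lem:acyclic}
If the $\Gamma$-module $W$ has a finite filtration with tensorial quotients, then $H^p(\cA;W)=0$ for $0<p\leq g-3$.
\end{lem}

\begin{proof}
By long exact sequences, we may assume that $W$ is simple and tensorial. If $W$ is nontrivial, use the spectral sequence of the principal fibration $\Omega\cK\to\cA\to B\Gamma$. Its $E_2$-term $H^p(\Gamma;W)\otimes H^q(\Omega\cK)$ vanishes for $p\leq g-2$.

If $W=\bQ$, let $p>0$ be minimal with $H^p(\cA)\neq0$. The fibre sequence $\cA\to B\Gamma\to\cK$ then gives an exact sequence
\[
H^p(\cK)\to H^p(B\Gamma)\to H^p(\cA)\to H^{p+1}(\cK)\to H^{p+1}(B\Gamma).
\]
For $p\leq g-3$, the two outer maps would be bijective by Theorem \ref{thm:borel} (2) and Proposition \ref{prop:haut} (2), a contradiction.
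\end{proof}

\begin{prop}\label{prop:P}
The map $\kappa:R\to H^*(\cP)$ is an isomorphism in degrees $\leq r$. In particular, $H^*(\tB)\to H^*(\cP)$ is onto in these degrees.
\end{prop}

\begin{proof}
Let $q\leq r$. By Proposition \ref{prop:torelli} and Lemma \ref{lem:acyclic}, the spectral sequence of \eqref{eq:P} has $E_2^{p,q-p}=0$ for $p>0$. So the second map in
\[
R^q\to H^q(\cP)\to H^q(\cT)^\Gamma
\]
is injective. The composition is bijective by Proposition \ref{prop:torelli}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
By Proposition \ref{prop:P}, the Leray--Hirsch theorem applies to $\cP\to\tB\to\cK$ in degrees $\leq r$.
\end{proof}

\section{The endgame: a dimension count}\label{sec:endgame}

\subsection{Using Morlet's lemma and Krannich's theorem}

The homotopy fibre of $\cB\to\tB$ is $\cF:=\blockdiff_\partial(U)/\Diff_\partial(U)$. It is connected, because the vertices of $\blockdiff_\partial(U)$ are diffeomorphisms. Let $\cF_0$ be the same space for $D^{2n+1}$ in place of $U$.

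\begin{thm}[Morlet, Farrell--Hsiang, Krannich]\label{thm:disc}\mbox{}
\begin{enumerate}
\item The map $\cF_0\to\cF$ induced by an embedded disc is $(2n-4)$-connected.
\item For $0<k<2n-5$, the space $\pi_k^\bQ(B\Diff_\partial(D^{2n+1}))$ is $\bQ$ if $k\equiv0\pmod 4$, and is zero otherwise.
\end{enumerate}
\end{thm}

\begin{proof}[References]
Part (1) is the consequence \cite[Corollary 3.2]{BLR} of Morlet's lemma of disjunction, applied to the $(n-1)$-connected manifold $U$. Part (2) is \cite[Corollary B]{Krannich}, which extends the range of \cite{FH}.
\end{proof}

We use this only through the following inequality.

\begin{cor}\label{cor:betti}
$\dim H^q(\cF)\leq\dim H^q(\Omega\cK)$ for $q\leq n-3$.
\end{cor}

\begin{proof}
The homotopy groups of $B\blockdiff_\partial(D^{2n+1})$ are groups of homotopy spheres, and so are finite \cite{KM}. As $n-3<2n-5$, part (2) shows that $\cF_0$ and $\Omega\cK=\prod_{k\geq1}K(\bQ,4k)$ have isomorphic rational homotopy groups up to degree $n-3$. Both are connected $H$-spaces, the former by juxtaposition of discs, so they have the same Betti numbers in this range. By part (1), $H^q(\cF)\to H^q(\cF_0)$ is injective there.
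\end{proof}

\subsection{A comparison lemma}

\begin{lem}\label{lem:comparison}
Let $f:Z_1\to Z_2$ be a map of fibrations over a connected space $Z$, with connected fibres $F_1$ and $F_2$. Assume that $\pi_1(Z)$ acts trivially on $H^*(F_2)$, and that for all $q\leq r$,
\begin{enumerate}
\item $H^q(Z)\to H^q(Z_2)$ is surjective, and
\item $\dim H^q(F_1)\leq\dim H^q(F_2)<\infty$.
\end{enumerate}
Then $f^*:H^q(Z_2)\to H^q(Z_1)$ is an isomorphism for $q\leq r$.
\end{lem}

\begin{proof}
Using a fibrewise mapping cylinder, regard $f$ as an inclusion. Write $\phi^q:H^q(F_2)\to H^q(F_1)$ for the restriction. Suppose that $q\geq1$ and that $\phi^p$ is bijective for all $p<q$; this holds for $q=1$. Then $H^p(F_2,F_1)=0$ for $p<q$, and $H^q(F_2,F_1)=\ker(\phi^q)$, on which $\pi_1(Z)$ acts trivially. The spectral sequence of the pair $(Z_2,Z_1)$ over $Z$ shows that $H^p(Z_2,Z_1)=0$ for $p<q$, and that the composition
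\begin{equation}\label{eq:edge}
H^q(Z_2,Z_1)\to H^q(Z_2)\to H^q(F_2)
\end{equation}
is injective with image $\ker(\phi^q)$.

If $q\leq r$, the second map in \eqref{eq:edge} is zero, since by (1) every class in $H^q(Z_2)$ comes from the base. So $\phi^q$ is injective, and by (2) it is bijective.

By induction, the conclusions of the first paragraph hold for $q=r+1$. Thus $H^p(Z_2,Z_1)=0$ for $p\leq r$, and $H^{r+1}(Z_2,Z_1)\to H^{r+1}(Z_2)$ is injective. The lemma follows from the long exact sequence of the pair.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:reformulated}]
By Proposition \ref{prop:borelvanish}, there is a map $f:\cB\to\cP$ over $\tB$. We apply Lemma \ref{lem:comparison} to it. The fibres are $\cF$ and $\Omega\cK$. The group $\pi_1(\tB)$ acts trivially on $H^*(\Omega\cK)$, because $\cP\to\tB$ is pulled back from the simply connected space $\cK$. Hypothesis (1) is Proposition \ref{prop:P}, and hypothesis (2) is Corollary \ref{cor:betti}. Hence both maps in
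\[
R\xrightarrow{\ \kappa\ }H^*(\cP)\xrightarrow{\ f^*\ }H^*(\cB)
\]
are isomorphisms in degrees $\leq r$. Since $f$ is a map over $\tB$, their composition sends $k_{l,m}$ to $\kappa_{L_lL_m}$.
\end{proof}

As explained in \S\ref{subsec:method}, this proves Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BM} A.~Berglund and I.~Madsen, \emph{Rational homotopy theory of automorphisms of manifolds}, Acta Math. \textbf{224} (2020), 67--185.

\bibitem{BS} A.~Berglund and R.~Stoll, \emph{Equivariant algebraic models for relative self-equivalences and block diffeomorphisms}, arXiv:2501.01865.

\bibitem{Borel1} A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 235--272.

\bibitem{Borel2} A.~Borel, \emph{Stable real cohomology of arithmetic groups II}, in: Manifolds and Lie groups, Progr. Math. \textbf{14}, Birkh\"auser, 1981, 21--55.

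\bibitem{BLR} D.~Burghelea, R.~Lashof and M.~Rothenberg, \emph{Groups of automorphisms of manifolds}, Lecture Notes in Math. \textbf{473}, Springer, 1975.

\bibitem{DWW} W.~Dwyer, M.~Weiss and B.~Williams, \emph{A parametrized index theorem for the algebraic $K$-theory Euler class}, Acta Math. \textbf{190} (2003), 1--104.

\bibitem{Ebert13} J.~Ebert, \emph{A vanishing theorem for characteristic classes of odd-dimensional manifold bundles}, J. Reine Angew. Math. \textbf{684} (2013), 1--29.

\bibitem{EbertDisc} J.~Ebert, \emph{Diffeomorphisms of odd-dimensional discs, glued into a manifold}, Algebr. Geom. Topol. \textbf{23} (2023), 2329--2345.

\bibitem{ER} J.~Ebert and J.~Reinhold, \emph{Some rational homology computations for diffeomorphisms of odd-dimensional manifolds}, arXiv:2203.03414.

\bibitem{FH} F.~T.~Farrell and W.~C.~Hsiang, \emph{On the rational homotopy groups of the diffeomorphism groups of discs, spheres and aspherical manifolds}, Proc. Sympos. Pure Math. \textbf{32}, Part 1, Amer. Math. Soc., 1978, 325--337.

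\bibitem{GRW14} S.~Galatius and O.~Randal-Williams, \emph{Stable moduli spaces of high-dimensional manifolds}, Acta Math. \textbf{212} (2014), 257--377.

\bibitem{GRW18} S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. \textbf{31} (2018), 215--264.

\bibitem{Grey} M.~Grey, \emph{On rational homological stability for block automorphisms of connected sums of products of spheres}, Algebr. Geom. Topol. \textbf{19} (2019), 3359--3407.

\bibitem{HK} K.~Habiro and M.~Katada, \emph{On the stable cohomology of the IA-automorphism groups of free groups}, arXiv:2211.13458.

\bibitem{Hilton} P.~J.~Hilton, \emph{On the homotopy groups of the union of spheres}, J. London Math. Soc. \textbf{30} (1955), 154--172.

\bibitem{KM} M.~Kervaire and J.~Milnor, \emph{Groups of homotopy spheres. I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

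\bibitem{Krannich} M.~Krannich, \emph{A homological approach to pseudoisotopy theory. I}, Invent. Math. \textbf{227} (2022), 1093--1167.

\bibitem{KRW} M.~Krannich and O.~Randal-Williams, \emph{Diffeomorphisms of discs and the second Weiss derivative of $B\mathrm{Top}(-)$}, arXiv:2109.03500.

\bibitem{LiSun} J.-S.~Li and B.~Sun, \emph{Low degree cohomologies of congruence groups}, Sci. China Math. \textbf{62} (2019), 2287--2308.

\bibitem{MW} I.~Madsen and M.~Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. (2) \textbf{165} (2007), 843--941.

\bibitem{Perlmutter} N.~Perlmutter, \emph{Homological stability for the moduli spaces of products of spheres}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5197--5228.

\bibitem{Procesi} C.~Procesi, \emph{Lie groups. An approach through invariants and representations}, Universitext, Springer, 2007.

\bibitem{RW} O.~Randal-Williams, \emph{An upper bound for the pseudoisotopy stable range}, Math. Ann. \textbf{368} (2017), 1081--1094.

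\bibitem{Stoll} R.~Stoll, \emph{The stable cohomology of self-equivalences of connected sums of products of spheres}, arXiv:2203.15650.

\bibitem{Zeeman} E.~C.~Zeeman, \emph{A proof of the comparison theorem for spectral sequences}, Proc. Cambridge Philos. Soc. \textbf{53} (1957), 57--62.

\end{thebibliography}

\end{document}
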